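\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4-1}

\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\nbar}{\bar n}
\newcommand{\blam}{\boldsymbol{\lambda}}

\begin{document}

\title{The optical loss limit to quantum optomechanics without coherent oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mechanical oscillator that absorbs many thermal phonons per period can still be measured and squeezed below its zero-point noise if light acts on it quickly enough. Optical loss limits how far this can be taken. Here we find the limit exactly, for the measurement and preparation of any quadrature and for impulse sensing, and give a pulsed protocol that approaches it with coherent light. For a transmission $\eta$ per interaction, the tolerable heating rate scales as $(1-\eta)^{-1}$, compared with $(1-\eta)^{-1/2}$ for double-pass and variational readout with coherent light. The matching lower bound holds for every predetermined pulse schedule, and extends to controllers with arbitrary quantum memory and non-Gaussian operations. We also obtain a fast state swap whose noise is asymptotically within a factor of two of the limit.
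\end{abstract}
\maketitle

\textit{Introduction} --- Radiation pressure allows the motion of massive objects to be controlled at the quantum level, with uses ranging from force sensing to tests of quantum mechanics~\cite{rmp}. Most protocols need the quantum coherent oscillation (QCO) regime, $\nbar/Q\lesssim1$, where $\nbar$ is the bath occupancy and $Q$ the mechanical quality factor. A short optical pulse measures position without this requirement~\cite{vanner}. Khosla, Brawley, Vanner and Bowen~\cite{khosla} showed that a pulse which interacts twice gives rapid access to every other quadrature, and so enables tomography and squeezing outside the QCO regime. Without optical loss their error can be made arbitrarily small. With a loss $1-\eta$ per interaction it has a floor, which we find to scale as $(1-\eta)^{1/4}$. Here we introduce a protocol that, in the same loss model and again with coherent light, lowers the momentum error variance to
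\begin{equation}
K\simeq\sqrt{\tfrac43(1-\eta)\,\nbar/Q}
\label{eq:headline}
\end{equation}
for small loss, where the ground state variance is $1/2$. We give the exact error for every quadrature, loss and heating rate, and prove that no other predetermined sequence of interactions does better. The QCO condition is thereby replaced by the sharp condition $(1-\eta)\nbar/Q\lesssim3/16$.

Our results build on several lines of work. Variational readout permits sub-Heisenberg tomography~\cite{miao}, and fast continuous measurement permits squeezing~\cite{meng}. Loss is known to limit speed meters and variational meters~\cite{chen}, impulse sensors~\cite{ghosh,lee} and stationary interferometers with strong squeezing~\cite{evans}, and optical springs are known to improve speed meters~\cite{barinov}. Bennett and Bowen~\cite{bennett18} extended Ref.~\cite{khosla} to a four-pulse squeezer with a squeezed ancilla, and evaluated the effect of loss without optimizing against it. For levitated particles, trap modulation has resolved impulses below the zero-point momentum~\cite{skrabulis} and has been optimized numerically~\cite{schmerling}, and bounds relating stiffness to recoil heating have been derived~\cite{hupfl}. Our protocol combines the optomechanical geometric phase of Ref.~\cite{geo} with the impulsive lens of atom optics~\cite{ammann}. Our lower bound uses the idea, from noisy quantum metrology, of moving a signal into the environment~\cite{escher,demkowicz,latune}. To our knowledge the loss-optimal lens, the exact limits and the proof of optimality over all schedules are new.

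\textit{Model} --- We use the linearized, unresolved sideband model of Ref.~\cite{khosla}. The mechanical quadratures are $X,P$ and those of an optical pulse are $x,p$, with $[X,P]=[x,p]=i$. We write $X^\phi=X\cos\phi+P\sin\phi$. One interaction, or \emph{pass}, is the instantaneous unitary $U=e^{-i\lambda Xx}$, which maps
\begin{equation}
P\to P-\lambda x,\qquad p\to p-\lambda X .
\end{equation}
Here $\lambda^2$ is proportional to the photon number, and the mean radiation pressure kick is cancelled by a classical force. Displacing the pulse between passes resets the amplitude and phase of its carrier. This sets both the strength of the next pass and the optical quadrature to which it couples. Passes may follow one another with negligible delay, and each is followed by a pure loss channel $\mathcal B_\eta$ of transmission $0<\eta<1$.

With time measured in units of the inverse mechanical frequency, the oscillator evolves between passes as
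\begin{equation}
\dot X=P,\qquad \dot P=-X+\sqrt D\,\xi(t),
\label{eq:langevin}
\end{equation}
where $\xi$ is unit Gaussian white noise and $D=2\nbar/Q$. Thus $\pi D$ phonons enter per period. Equation~(\ref{eq:langevin}) is the limit $\nbar,Q\gg1$ of Brownian motion, in which the thermal force is classical and damping is negligible.

A \emph{passive protocol} is any finite sequence of passes whose times and strengths are fixed in advance, and which uses any number of optical modes, initially in coherent states. Between passes the light may be stored, displaced, phase shifted and mixed on beam splitters. Modes may be removed and measured in any way, and the results may control later optical operations and classical forces on the oscillator. The scheme of Ref.~\cite{khosla} is of this type.

A protocol returns a number $y$, and we consider three tasks.

(i) \emph{Measurement}. We require $\mean y=\mean{X^\phi}$ for every initial state. The error is the added noise, $\sup(\Var y-\Var X^\phi)$, with the supremum over initial states.

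(ii) \emph{Preparation}. The error is $\mean{(X^\phi-y)^2}$ at the final time. For the best $y$ this is the mean conditional variance.

(iii) \emph{Sensing}. An impulse $P\to P+I$ arrives at a known time. We require $\mean y=I$ for all $I$, and the error is $\Var y$.

In (ii) and (iii) the initial state is thermal with occupancy $n_0\ge\pi D/2$, which includes equilibrium with the bath.

\textit{Nonunitary evolution} --- The basic element of our protocol is a \emph{lens}, the map $P\to P-sX$ with $s>0$. It can be produced by driving a pulse around a closed loop in optical phase space~\cite{geo}. We now construct the loop that is best adapted to loss.

Let one pulse make $n\ge3$ passes in quick succession. Denote its quadratures before pass $j$ by $\mathbf a_j=(x_j,p_j)$, and let this pass be $\exp(-iX\blam_j\cdot\mathbf a_j)$. Including the loss,
\begin{equation}
\mathbf a_{j+1}=\sqrt\eta\,(\mathbf a_j+X\Omega\blam_j)+\sqrt{1-\eta}\,\mathbf v_j ,
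\label{eq:step}
\end{equation}
where $\Omega$ is a clockwise quarter turn and the $\mathbf v_j$ are independent vacuum quadratures. We choose
\begin{equation}
\blam_j=\mathbf c_{j-1}-\sqrt\eta\,\mathbf c_j,\qquad
\mathbf c_j=C\sin\frac{\pi j}{n}\;\Omega^j\begin{pmatrix}1\\0\end{pmatrix}.
\label{eq:loop}
\end{equation}
Since $\mathbf c_0=\mathbf c_n=0$, summation by parts gives the momentum removed from the oscillator,
\begin{align}
\sum_{j=1}^n\blam_j\cdot\mathbf a_j
&=\sum_{j=1}^{n-1}\mathbf c_j\cdot(\mathbf a_{j+1}-\sqrt\eta\,\mathbf a_j)\nonumber\\
&=\sqrt\eta\,X\sum_j\mathbf c_j\cdot\Omega\mathbf c_{j-1}
+\sqrt{1-\eta}\sum_j\mathbf c_j\cdot\mathbf v_j .
\end{align}
Both input quadratures have cancelled, so the pulse can be discarded without being measured. Elementary sums give $\sum_j\mathbf c_j\cdot\Omega\mathbf c_{j-1}=\frac n2C^2\cos\frac\pi n$ and $\sum_j|\mathbf c_j|^2=\frac n2C^2$. The sequence is therefore a lens of strength $s=\frac n2\sqrt\eta\,C^2\cos\frac\pi n$. It leaves $X$ unchanged and adds Gaussian noise to $P$ with variance
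\begin{equation}
\frac{2hs}{\cos(\pi/n)},\qquad h=\frac{1-\eta}{4\sqrt\eta}.
\label{eq:h}
\end{equation}
Successive $\mathbf c_j$ are orthogonal, so the photon cost is
\begin{equation}
\sum_j|\blam_j|^2=\frac{(1+\eta)\,s}{\sqrt\eta\cos(\pi/n)} .
\label{eq:cost}
\end{equation}
We quote errors for $n\to\infty$. Those for finite $n$ follow exactly on replacing $h$ by $h/\cos(\pi/n)$.

The second element is free flight for a time $\theta$. By Eq.~(\ref{eq:langevin}),
\begin{subequations}\label{eq:flight}
\begin{align}
X(\theta)/\sin\theta&=P(0)+X(0)\cot\theta+\xi_1,\label{eq:fa}\\
P(\theta)-X(\theta)\cot\theta&=-X(0)/\sin\theta+\xi_2,\label{eq:fb}
\end{align}
\end{subequations}
where the thermal terms $\xi_1$ and $\xi_2$ both have variance
\begin{equation}
u(\theta)=\frac{D\int_0^\theta\sin^2t\,dt}{\sin^2\theta}
=\frac{D(\theta-\sin\theta\cos\theta)}{2\sin^2\theta}.
\label{eq:u}
\end{equation}
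The third element is a position measurement by a single pass of a fresh pulse~\cite{vanner}. Its imprecision $1/(2\eta\lambda^2)$ vanishes for a strong pulse, and we take this limit unless stated otherwise. Its back action will not enter any of our estimates. Detector inefficiency can therefore be compensated with optical power.

\textit{Measurement and tomography} --- To measure $X^\phi$, with $0<\phi<\pi$, we pick $\theta\le\phi$, apply a lens of strength $s=\cot\theta-\cot\phi$, wait for a time $\theta$, and measure position. By Eq.~(\ref{eq:fa}), $y=X(\theta)\sin\phi/\sin\theta$ equals the initial $X^\phi$ plus independent Gaussian noise of variance
\begin{equation}
V(\phi)=\sin^2\phi\,\big[u(\theta)+2h(\cot\theta-\cot\phi)\big].
\label{eq:V}
\end{equation}
A shorter flight admits less thermal noise but needs a stronger lens. Differentiating Eq.~(\ref{eq:u}) gives
\begin{equation}
\frac{du}{d\cot\theta}=-D(1-\theta\cot\theta),
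\label{eq:du}
\end{equation}
and $1-\theta\cot\theta$ increases from $0$ to $\infty$ on $(0,\pi)$. The best flight time is thus
\begin{equation}
\theta=\min(\phi,\theta_*),\qquad 1-\theta_*\cot\theta_*=2h/D .
\label{eq:theta}
\end{equation}
From now on $V(\phi)$ denotes Eq.~(\ref{eq:V}) with this choice. It extends to a continuous $\pi$-periodic function with $V(0)=0$.

If $2h\le D$, then $\theta_*\le\pi/2$ and the momentum error is
\begin{equation}
K\equiv V(\pi/2)=\tfrac12D\theta_*+h\cot\theta_*\simeq\sqrt{8hD/3}.
\label{eq:K}
\end{equation}
The last form, which gives Eq.~(\ref{eq:headline}), holds for $h\ll D$, where $\theta_*\simeq\sqrt{6h/D}$. For $\phi\ge\theta_*$ we have $V=K\sin^2\phi-h\sin2\phi$, and for $\phi\le\theta_*$ we have $V\le u(\theta_*)\le K$. Every quadrature is therefore resolved with noise at most $K+h$. When this is below $1/2$, tomography yields a distribution sharper than the Husimi function, in which the negativity of a single phonon state remains visible.

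For comparison, consider a momentum measurement with the double-pass scheme of Ref.~\cite{khosla}. One pulse makes passes of strengths $\lambda_1$ and $\lambda_2$ a time $\theta$ apart, and $y=(\alpha x_{\rm out}+\beta p_{\rm out})/\sqrt\eta$ is recorded at an arbitrary homodyne angle. Requiring $\mean y=\mean P$ fixes $\beta\lambda_2\sin\theta=-1$ and $\sqrt\eta\,\beta\lambda_1=\cot\theta$. The added noise is then
\begin{align}
&u(\theta)+\frac{(\sqrt\eta\,\alpha-\lambda_1)^2}{2}+\frac{(1-\eta^2)\alpha^2+\beta^2}{2\eta}\nonumber\\
&\quad\ge u(\theta)+\frac{(1-\eta^2)\lambda_1^2}{2}+\frac{\cot^2\theta}{2\eta^2\lambda_1^2},
\label{eq:double}
\end{align}
with equality for the best $\alpha$. Minimizing over $\lambda_1$ and $\theta$ reproduces $V(\pi/2)$ with $h$ replaced by $\sqrt{1-\eta^2}/(2\eta)$. This scheme evades back action but retains shot noise, and balancing shot noise against loss produces the square root. The lens cancels both kinds of input noise.

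Sub-ground state resolution needs $D\lesssim3/(32h)$. As $\eta\to1$ this becomes
\begin{equation}
\frac{\nbar}{Q}\lesssim
\begin{cases}
\dfrac{3\sqrt2}{64\sqrt{1-\eta}}&\text{(double pass)},\\[2.2ex]
\dfrac{3}{16(1-\eta)}&\text{(lens)}.
\end{cases}
\end{equation}
Table~\ref{tab} evaluates Eq.~(\ref{eq:K}) at 82 phonons per period, the heating rate quoted in Ref.~\cite{khosla}. There the lens tolerates about 500 times more loss. The flight time is about 40~ns for a 100~kHz oscillator, and the passes of the lens must fit well within it.

\begin{table}
\caption{Momentum error at $D=26$ and $\eta=0.99$, and the largest loss that gives an error below $1/2$ at this $D$. The single-pass row is the optimum over all schemes in which each coherent pulse interacts once, as shown below.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & Effective $h$ & Error & Largest loss\\\hline
Wait and measure & -- & 20 & none\\
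Double pass~\cite{khosla} & $\sqrt{1-\eta^2}/(2\eta)$ & 2.2 & $2.6\times10^{-5}$\\
Single pass & $\sqrt{(1-\eta)/(4\eta)}$ & 1.9 & $5.2\times10^{-5}$\\
Lens, $n=6$ & $(1-\eta)/\sqrt{12\eta}$ & 0.45 & $1.2\times10^{-2}$\\
Lens, $n\to\infty$ & $(1-\eta)/(4\sqrt\eta)$ & 0.42 & $1.4\times10^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Squeezed state preparation} --- Running the protocol backwards prepares a squeezed state. We measure position, wait for a time $\theta=\min(\pi-\phi,\theta_*)$, and apply a lens of strength $\cot\theta+\cot\phi$. By Eq.~(\ref{eq:fb}), the final $X^\phi$ equals the known quantity $-X(0)\sin\phi/\sin\theta$ plus noise of variance $V(\pi-\phi)$, whatever the initial state.

Joining preparation to measurement gives an impulse sensor. We measure position at times $\pm\theta$, with $\theta=\min(\pi/2,\theta_*)$, and apply a lens of strength $2\cot\theta$ at the arrival time $t=0$. By Eqs.~(\ref{eq:flight}), $y=[X(\theta)+X(-\theta)]/\sin\theta$ equals $I$ plus noise of variance $2u(\theta)+4h\cot\theta=2V(\pi/2)$. For mass $m$, damping rate $\gamma$, temperature $T$ and small loss, the resolution in physical units is
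\begin{equation}
(\Delta p)^2\simeq4m\sqrt{(1-\eta)\hbar\gamma k_{\rm B}T/3}.
\end{equation}

\textit{State swaps and photon cost} --- Because the lens is deterministic, it can also process unknown states. Let $F_\theta$ be a flight of duration $\theta<\pi/2$ between two lenses of strength $\cot\theta$. Equations~(\ref{eq:flight}) show that it maps
\begin{equation}
X\to(P+\zeta_1)\sin\theta,\qquad P\to-X/\sin\theta+\zeta_2,
\end{equation}
where $\zeta_1$ and $\zeta_2$ each have variance $K_\theta=u(\theta)+2h\cot\theta$. Given an integer $\ell\ge1$, define $M$ and $\theta'<\theta$ by $M^\ell\sin\theta=1$ and $\sin\theta'=\sin\theta/M$. Each pair $F_\theta F_{\theta'}$ multiplies $X$ by $-M$ and $P$ by $-1/M$. Hence $(F_\theta F_{\theta'})^\ell F_\theta$ is the quarter turn $(X,P)\to(-1)^\ell(P,-X)$. Propagating the noise of each block to the output, we find that each quadrature gains the variance
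\begin{equation}
N=K_\theta+(K_\theta+K_{\theta'})\sum_{j=1}^\ell M^{-2j}.
\label{eq:N}
\end{equation}
Take $2h<D$, $\theta=\theta_*$ and $\ell=1$. Then $K_{\theta'}\le K+2h/\sin^2\theta_*$, so $N\le K(1+2\sin^2\theta_*)+2h$. Thus $N/K\to1$ as $h/D\to0$.

Two such turns can replace the quarter period waits in the three-pass swap of Ref.~\cite{bennett16}. Up to signs that are absorbed in optical phases, the passes become $e^{-iXx}$, $e^{-iPp/\sqrt\eta}$ and $e^{-iXx}$, each followed by $\mathcal B_\eta$. Composing them gives
\begin{align}
X&\to p, & x&\to\sqrt\eta\,[P-(1-\eta)x],\nonumber\\
P&\to-\eta x, & p&\to-\sqrt\eta\,[\eta X+(1-\eta)p],
\end{align}
plus noise. The outputs $X$ and $p$ receive the position noise of both turns, while $P$ and $x$ each receive the momentum noise of one. No quadrature gains more than $2N+O(1-\eta)$. Any swap followed by homodyne detection measures $P$, so by the next section no swap can have noise below $K$ in every quadrature. Ours is thus within a factor of two of the optimum as $\eta\to1$ and $h/D\to0$.

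Larger $\ell$ saves photons. Suppose that we want a momentum error of order $\delta$, with $\sqrt{hD}\le\delta\le1\ll D$. Choose $\theta=\delta/D$, $n=3$, and $\ell$ such that $2\le M<4$. Since $u(\theta)\le D\theta$, Eq.~(\ref{eq:N}) gives $N=O(\delta)$, and a final position measurement with $\lambda^2=1/\delta$ suffices. By Eq.~(\ref{eq:cost}), the whole sequence costs
\begin{equation}
\sum\lambda^2=O\big[(D/\delta)\log(D/\delta)\big]
\end{equation}
and has $O[\log(D/\delta)]$ passes. For the double-pass scheme, Eq.~(\ref{eq:double}) and $u(\theta)\ge D\theta/3$ force $\theta\le3\delta/D$, and hence $\lambda_1^2\gtrsim D^2/(18\delta^3)$, even without loss. The photon cost therefore falls from quadratic to nearly linear in the heating rate.

\textit{Optimality} --- We now prove that, \emph{for all $D>0$ and $0<\eta<1$, the infima of the measurement, preparation and sensing errors over passive protocols are $V(\phi)$, $V(\pi-\phi)$ and $2V(\pi/2)$.}

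We do so by solving a more general problem. In an \emph{unrestricted protocol} each pass is $\mathcal B_{\eta_2}U\mathcal B_{\eta_1}$, with input transmission $0\le\eta_1<1$ and output transmission $0<\eta_2<1$. The times and strengths are again fixed in advance. Between passes the controller may apply any quantum operation to the light and to an arbitrary memory, and may apply classical feedback forces. We show that the same three formulas give the infima for this class, with
\begin{equation}
h=\frac{\mu\nu}{2},\qquad \mu=\sqrt{1-\eta_1},\quad\nu=\sqrt{\frac{1-\eta_2}{\eta_2}} .
\label{eq:hgen}
\end{equation}

Every passive protocol can be reproduced by an unrestricted one with $\eta_1\eta_2=\eta$. To see this, regard the actual light as virtual light with $\mathcal B_{\eta_1}$ applied to every mode. Coherent states have this form. Beam splitters and phase shifts commute with uniform loss, displacements are rescaled, and the loss on a removed mode can be absorbed into its measurement. A pass preserves the form, because
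\begin{equation}
(\mathcal B_\eta U)\,\mathcal B_{\eta_1}=\mathcal B_{\eta_1}(\mathcal B_{\eta_2}U\mathcal B_{\eta_1}).
\end{equation}
For $\eta_1=(1+\eta)/2$, Eq.~(\ref{eq:hgen}) gives the $h$ of Eq.~(\ref{eq:h}). A lower bound for unrestricted protocols therefore settles the passive case.

The first step reduces the quantum problem to a classical one. Let $x_a,p_a$ and $x_b,p_b$ be the vacuum quadratures that enter before and after the interaction. A pass maps
\begin{subequations}\label{eq:pass}
\begin{align}
P&\to P-\lambda(\sqrt{\eta_1}\,x+\mu x_a),\\
(x,p)&\to\sqrt{\eta_1\eta_2}\,(x,p)+\sqrt{\eta_2}\,(r_x,r_p),
\end{align}
\end{subequations}
where $r_x=\mu x_a+\nu x_b$ and $r_p=\mu p_a+\nu p_b-\lambda X$. Define an auxiliary classical system by Eqs.~(\ref{eq:langevin}) and (\ref{eq:pass}), with the input $x,p$ set to zero at every pass and all other variables treated as numbers. Let $\mathbf w$ list its independent Gaussian noise variables, scaled to unit variance. These are the vacuum quadratures, the thermal increments between passes and, in tasks (ii) and (iii), the random displacement of variance $n_0$ per quadrature that turns the ground state into the thermal state. Let $\mathbf z$ be the unknown signal. It is the initial mean of $(X,P)$ in (i), is absent in (ii), and is $I$ in (iii). The list $\mathbf r$ of all the $r_x,r_p$ and the target $\tau$ to be estimated are linear,
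\begin{equation}
\mathbf r=A\mathbf z+B\mathbf w,\qquad\tau=\mathbf b\cdot\mathbf z+\mathbf d\cdot\mathbf w,
\end{equation}
with $\mathbf d=0$ in (i) and (iii). We claim that every quantum protocol has an error of at least
\begin{equation}
J=\min\big\{|\mathbf d-B^{\sf T}\mathbf k|^2:\ A^{\sf T}\mathbf k=\mathbf b\big\},
\label{eq:J}
\end{equation}
which is the error of the best unbiased linear estimate $\mathbf k\cdot\mathbf r$ in the auxiliary system.

In the quantum experiment, shift the signal by $\Delta\mathbf z$ and displace the noise variables by $\Delta\mathbf w$, where $A\Delta\mathbf z+B\Delta\mathbf w=0$. By induction over the passes, the joint state of oscillator and controller changes only by a displacement of the oscillator, equal to that in the auxiliary system. Indeed, such a displacement commutes with every action of the controller, and at the next pass the outgoing light is displaced by $\sqrt{\eta_2}(\Delta r_x,\Delta r_p)=0$. The distribution of $y$ is thus unchanged, while the target moves by $\mathbf b\cdot\Delta\mathbf z+\mathbf d\cdot\Delta\mathbf w$. Taking $\Delta\mathbf w=0$, an unbiased protocol can exist only if $\mathbf b\perp\ker A$, so the constraint in Eq.~(\ref{eq:J}) can be met.

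Let $\mathbf k$ be a minimizer and put $\mathbf e=\mathbf d-B^{\sf T}\mathbf k$. Stationarity gives $B\mathbf e\perp\ker A^{\sf T}$, so $B\mathbf e=-A\mathbf z_0$ for some $\mathbf z_0$. The shift $\epsilon(\mathbf z_0,\mathbf e)$ is then of the kind just considered, and it moves the target by
\begin{equation}
\epsilon(\mathbf k\cdot A\mathbf z_0+\mathbf d\cdot\mathbf e)=\epsilon|\mathbf e|^2=\epsilon J .
\end{equation}
Let $\mathcal E$ be $\mathbf b\cdot\mathbf z-y$ in tasks (i) and (iii), and the final $X^\phi-y$ in task (ii). With the noise undisplaced, $\mean{\mathcal E}$ does not depend on $\mathbf z$. Hence displacing the noise alone by $\epsilon\mathbf e$ changes $\mean{\mathcal E}$ by $\epsilon J$.

The quantum Cram\'er--Rao bound~\cite{braunstein} states that, if $\epsilon$ enters only through a state of quantum Fisher information $\mathcal F$, then any subsequently measured quantity obeys $\mathcal F\Var\mathcal E\ge(\partial_\epsilon\mean{\mathcal E})^2$. Here that state is a product of displaced vacua and shifted classical Gaussians, with $\mathcal F=|\mathbf e|^2=J$. Therefore $\Var\mathcal E\ge J$. This proves the claim for (ii) and (iii). For (i) it gives $\Var y\ge J$ for every input, and we let $\Var X^\phi\to0$.

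The second step bounds $J$ for every schedule. Put $L=\mathbf k\cdot\mathbf r$ in tasks (i) and (iii), and $L=\tau-\mathbf k\cdot\mathbf r$ in (ii), so that $J=\Var L$. Let $g(t)X+f(t)P$ be the dependence of $L$, through later events, on the auxiliary oscillator at time $t$. Between passes $\dot g=f$ and $\dot f=-g$, and the thermal force contributes $Df^2dt$ to $J$. Consider a pass whose $r_x,r_p$ have weights $\alpha,\beta$ in $L$. Across it $f$ is continuous and $g$ jumps by $\Delta g=\lambda\beta$. Its contribution to $J$ is
\begin{equation}
\frac{\mu^2}{2}\big[(\alpha-\lambda f)^2+\beta^2\big]+\frac{\nu^2}{2}\big[\alpha^2+\beta^2\big]\ge2h|f\Delta g| .
\label{eq:area}
\end{equation}
The inequality holds because the left side is at least $\mu\nu$ times the product of the lengths of $(\alpha-\lambda f,\beta)$ and $(\alpha,\beta)$, and that product is at least the area $|\lambda f\beta|$ which they span.

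We need two properties of $V$. Write $v(q)=V(\phi)/\sin^2\phi$ with $q=\cot\phi$. By Eqs.~(\ref{eq:V})--(\ref{eq:theta}),
\begin{equation}
v'(q)=-\min\{D(1-\phi\cot\phi),\,2h\}.
\label{eq:lip}
\end{equation}
So $v$ is convex and continuously differentiable, with $|v'|\le2h$. Secondly,
\begin{equation}
V'(\phi)\le D\sin^2\phi,\qquad0<\phi<\pi .
\label{eq:slope}
\end{equation}
For $\phi\le\theta_*$ this is an equality, by Eq.~(\ref{eq:u}). For $\phi\ge\theta_*$ we have $V'/\sin^2\phi=2qv+2h(1+q^2)$. This equals $D$ at $\theta_*$ and has $q$-derivative $2v>0$, so it decreases as $\phi$ grows. Integrating Eq.~(\ref{eq:slope}) also shows that $V\le\pi D/2$.

Now write $(g,f)=\rho(\cos\psi,\sin\psi)$ and define
\begin{equation}
W_\pm=\rho^2V(\pm\psi)=f^2v(\pm g/f),
\end{equation}
which vanish when $f=0$. Between passes $\rho$ is constant and $\dot\psi=-1$, so Eq.~(\ref{eq:slope}) gives $\mp\dot W_\pm\le Df^2$. At a pass, Eq.~(\ref{eq:lip}) gives $|\Delta W_\pm|\le2h|f\Delta g|$. Each contribution to $J$ is therefore at least the accompanying decrease of $W_+$, and at least the accompanying increase of $W_-$.

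In task (i), $(g,f)$ runs from $(\cos\phi,\sin\phi)$ to zero, and $W_+$ gives $J\ge V(\phi)$. In task (ii), the initial state contributes $n_0\rho^2$, which is at least the initial $W_-$, and $(g,f)$ ends at $(\cos\phi,\sin\phi)$. So $J\ge V(\pi-\phi)$. In task (iii), unbiasedness requires $f=1$ when the impulse arrives. Using $W_-$ before that time and $W_+$ after it gives $J\ge v(-g)+v(g)\ge2v(0)=2V(\pi/2)$, by convexity. These bounds match the protocols above, which completes the proof for the passive class.

To attain the bounds in the unrestricted class we need only a lens with noise $2hs$. Make one pass, measure $(\alpha x+\beta p)/\sqrt{\eta_2}$ on the output, and add the result to $P$ by feedback. By Eqs.~(\ref{eq:pass}) this is a lens with $s=\lambda\beta$. The input light contributes $\sqrt{\eta_1}[(\alpha-\lambda)x+\beta p]$, which is a single quadrature and can be squeezed away. The remaining noise is the left side of Eq.~(\ref{eq:area}) at $f=1$. It equals $2hs$ for $(\alpha,\beta)=\lambda\mu(\mu,\nu)/(\mu^2+\nu^2)$, as required.

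Two special cases are instructive. Setting $\eta_1=0$ and $\eta_2=\eta$ replaces the input fluctuations by vacuum at every pass. This describes all schemes in which each coherent pulse interacts once, including arbitrarily fine discretizations of variational and continuous readout~\cite{miao,meng}, and gives the single-pass row of Table~\ref{tab}. Splitting the loss evenly, $\eta_1=\eta_2=\sqrt\eta$, gives an $h$ that differs from Eq.~(\ref{eq:h}) by a relative amount $O[(1-\eta)^2]$. In that case squeezed ancillas~\cite{bennett18}, entanglement and non-Gaussian processing offer no advantage over the coherent light lens to leading order in the loss.

\textit{Summary} --- We have determined the smallest errors with which lossy optical pulses can measure a hot oscillator, squeeze it, or sense an impulse applied to it. All three limits are approached with one lens, free flight and position measurement, using coherent light. Compared with the double-pass scheme, the tolerable heating rate rises from order $(1-\eta)^{-1/2}$ to order $(1-\eta)^{-1}$. The results assume a single mechanical mode, instantaneous linearized interactions and a white classical thermal force. The lower bounds do not cover postselection, direct modulation of the trap, or pass times and strengths that depend on earlier outcomes. Whether such adaptive schedules can do better remains open.

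\end{document}
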